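# A short proof that Taylor expansion simulates infinitary β-reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerda and Vaux Auclair proved that the infinitary β-reduction of $\Lambda_\infty^{001}$ is simulated by the reduction of Taylor expansions. Their proof cuts a reduction into layers of increasing depth and ends with a diagonal argument. We give a proof in which depth plays no part. It rests on a coinduction principle, obtained by recursion on the size of resource terms. Applied once, the principle lifts the simulation from root steps to arbitrary β-steps. Applied again, it yields the theorem. The Commutation theorem is a third instance.

## 1. Introduction

Girard's quantitative semantics reads a λ-term as a power series [Gir88]. Ehrhard and Regnier gave this reading a syntactic form, the *Taylor expansion*, which sends a term $M$ to a sum $\mathcal T(M)$ of finite, multilinear *resource terms* [ER08]. Their Commutation theorem says that normalising $\mathcal T(M)$ produces the expansion of the Böhm tree of $M$ [ER06]. Vaux showed that the expansion also follows individual β-steps [Vau19]. Since resource terms shrink when they reduce, many questions about infinite computations can be settled by induction on approximants, a method developed by Barbarossa and Manzonetto [BM20].

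Böhm trees are reached by infinite reductions in the calculus $\Lambda_\infty^{001}$ of Kennaway, Klop, Sleep and de Vries [KKSV97]. Cerda and Vaux Auclair extended the simulation to this calculus [CV23, Thm. 4.21]:

$$\text{if } M\to_\beta^\infty N, \text{ then } \mathcal T(M)\ \widetilde{\to_r^*}\ \mathcal T(N).$$

Their proof first treats finite reductions. It then decomposes an infinite reduction by depth, tracks each approximant through the layers, and stops each one at a layer determined by its size. This takes thirteen intermediate statements and five auxiliary notions: three reductions indexed by depth, a height, and a truncated expansion. Later work adds coefficients and uniformity [Cer24, CV25], and the decomposition by depth remains a basic tool there. We know of no earlier proof that avoids it.

**Contributions and structure of the paper.** Sections 2 and 3 fix the definitions, which are those of [CV23], and check a few elementary facts. Section 4 proves the theorem from three lemmas, using no result from the literature. There are two simplifications.

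1. We do not decompose the reduction or take a limit. The reduct of each approximant is defined directly, by recursion on its size. These reducts together satisfy the equations that define $\mathcal T(N)$, and those equations have only one solution.
2. Finite and infinite reductions are handled by the same lemma. There is no induction on the derivation of a β-step, and no use of the transitivity of $\to_\beta^\infty$.

Section 5 obtains the Commutation theorem from that lemma as well.

The ingredients have earlier sources. The description of infinitary reduction by a lifting of relations comes from Endrullis and Polonsky [EP13] and Endrullis *et al.* [EHH+18]. Uniqueness of solutions of guarded equations is a classical proof method (see *e.g.* [Mil89]). The substitution identity (4) is known [ER08, Vau19, CV23], and we reprove it. The fact that resource reduction does not increase size also drives the proof in [CV23]. Our contribution is the coinduction principle, Lemma 4.4, and the proof organised around it.

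## 2. Infinitary terms and reductions

**Definition 2.1 (terms).** $\Lambda_\infty^{001}$ is the set of possibly infinite trees built from variables $x$, abstractions $\lambda x.P$ and applications $(P)Q$, in which every infinite branch enters the argument of an application infinitely often.

As in [CV23], terms are taken up to α-equivalence and fresh variables are assumed to be available. Capture-avoiding substitution $P[Q/x]$ satisfies the usual equations. For relations, we write $R^?$ for the reflexive closure, $R^*$ for the reflexive-transitive closure, and $R\,;R'$ for "$R$, then $R'$".

**Definition 2.2 (reductions).** The relation $\beta_0$ consists of the pairs $((\lambda x.P)Q,\ P[Q/x])$, and $\to_\beta$ is its inductive closure under contexts. The relation $\to_\beta^\infty$ is given by the rules

$$
\frac{M\to_\beta^* x}{M\to_\beta^\infty x}
\qquad
\frac{M\to_\beta^*\lambda x.P\quad P\to_\beta^\infty P'}{M\to_\beta^\infty\lambda x.P'}
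\qquad
\frac{M\to_\beta^*(P)Q\quad P\to_\beta^\infty P'\quad Q\to_\beta^\infty Q'}{M\to_\beta^\infty (P')Q'}
$$

where a derivation may be infinite, provided each infinite branch crosses the premise $Q\to_\beta^\infty Q'$ infinitely often.

**Definition 2.3 (lifting).** Given a relation $R$ on terms, $\widehat R$ consists of the pairs

$$(x,x),\qquad(\lambda x.P,\ \lambda x.P'),\qquad((P)Q,\ (P')Q'),$$

where $P\mathrel RP'$ and $Q\mathrel RQ'$.

The one-step and infinitary reductions unfold in the same way, and this is all we shall use about them.

**Lemma 2.4 (unfolding).**

1. ${\to_\beta^?}\ \subseteq\ \beta_0^?\,;\widehat{\to_\beta^?}$.
2. ${\to_\beta^\infty}\ \subseteq\ {\to_\beta^*}\,;\widehat{\to_\beta^\infty}$.

*Proof.* The relation $\widehat{\to_\beta^?}$ is reflexive and contains every β-step that is not at the root, which gives the first item. For the second, read the last rule of the derivation. ∎

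## 3. Resource terms and Taylor expansion

### 3.1. Resource reduction

*Resource terms* are the finite terms, up to α-equivalence, of the grammar

$$s,t\ ::=\ x\ \mid\ \lambda x.s\ \mid\ \langle s\rangle\bar t,$$

where $\bar t=[t_1,\dots,t_n]$ is a finite multiset, possibly empty. Their *size* is given by $|x|=1$, $|\lambda x.s|=1+|s|$ and $|\langle s\rangle[t_1,\dots,t_n]|=1+|s|+\sum_i|t_i|$.

Sets of resource terms are written additively: $+$ and $\sum$ are unions, $0$ is the empty set, and $s$ also denotes $\{s\}$. The letters $S,T$ stand for finite sets, called *finite sums*, and calligraphic letters stand for arbitrary sets. Constructors act on sets elementwise. For instance, $\langle\mathcal P\rangle[\mathcal Q_1,\dots,\mathcal Q_n]$ is the set of all $\langle p\rangle[q_1,\dots,q_n]$ with $p\in\mathcal P$ and $q_i\in\mathcal Q_i$. We write $\mathcal Q^!$ for the set of finite multisets of elements of $\mathcal Q$.

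**Definition 3.1 (resource reduction).** The finite sum $s\langle[t_1,\dots,t_n]/x\rangle$ collects all the terms obtained by substituting $t_1,\dots,t_n$ bijectively for the free occurrences of $x$ in $s$. It is $0$ if the number of these occurrences is not $n$.

The relation $\mapsto_r$, from terms to finite sums, is the least one such that $\langle\lambda x.s\rangle\bar t\mapsto_r s\langle\bar t/x\rangle$ and such that $s\mapsto_r S$ implies

$$\lambda x.s\mapsto_r\lambda x.S,\qquad
\langle s\rangle\bar t\mapsto_r\langle S\rangle\bar t,\qquad
\langle u\rangle[s,t_1,\dots,t_n]\mapsto_r\langle u\rangle[S,t_1,\dots,t_n].$$

On finite sums, we set $\sum_{i=0}^n s_i\to_r\sum_{i=0}^n S_i$ whenever $s_0\mapsto_r S_0$ and, for each $i\geq1$, either $s_i\mapsto_r S_i$ or $S_i=s_i$. The $s_i$ need not be distinct.

**Lemma 3.2.**

1. If $S\to_r^*S'$ and $T\to_r^*T'$, then $S+T\to_r^*S'+T'$.
2. If $S\to_r^*S'$ and $T_i\to_r^*T_i'$ for all $i$, then $\lambda x.S\to_r^*\lambda x.S'$ and $\langle S\rangle[T_1,\dots,T_n]\to_r^*\langle S'\rangle[T'_1,\dots,T'_n]$.
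3. If $s\mapsto_r S$, every element of $S$ has size $<|s|$. Hence if $s\to_r^*S$, every element of $S$ has size $\leq|s|$.

*Proof.* For item 1, unreduced summands can be added to any step, so we may reduce $S$ and then $T$.

For item 2, it suffices to treat one step in one argument. By item 1 we may assume that the other arguments are single terms. The closure rules of $\mapsto_r$ then apply to each reduced summand.

For item 3, the redex $\langle\lambda x.s\rangle[t_1,\dots,t_n]$ has size $2+|s|+\sum_i|t_i|$, whereas each term it produces has size $|s|-n+\sum_i|t_i|$. The closure rules add the same amount to both sides. ∎

### 3.2. Expansions and their reduction

**Definition 3.3 (Taylor expansion).** The sets $\mathcal T(M)$ are given by

$$\mathcal T(x)=x,\qquad \mathcal T(\lambda x.P)=\lambda x.\mathcal T(P),\qquad \mathcal T((P)Q)=\langle\mathcal T(P)\rangle\,\mathcal T(Q)^!,\tag{1}$$

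read as a definition of "$s\in\mathcal T(M)$" by induction on $s$.

**Definition 3.4 (reduction of sets).** We write $\mathcal S\ \widetilde{\to_r^*}\ \mathcal S'$ if there are terms $s_i$ and finite sums $S_i'$, indexed by some set $I$, such that $\mathcal S=\sum_{i\in I}s_i$, $\mathcal S'=\sum_{i\in I}S'_i$ and $s_i\to_r^*S'_i$ for all $i$.

**Notation 3.5.** If a map $F$ sends resource terms to sets of resource terms, we put $F(\mathcal S)=\sum_{s\in\mathcal S}F(s)$. For two such maps $F$ and $G$,

$$\sum_{p\in\mathcal P}\ \sum_{[q_1,\dots,q_n]\in\mathcal Q^!}\langle F(p)\rangle[G(q_1),\dots,G(q_n)]\ =\ \langle F(\mathcal P)\rangle\,G(\mathcal Q)^!.\tag{2}$$

Indeed, both sides consist of the terms $\langle p'\rangle[q'_1,\dots,q'_n]$ with $n\geq0$, $p'\in F(\mathcal P)$ and each $q_i'\in G(\mathcal Q)$.

## 4. The simulation theorem

We first show that the equations (1) characterise the Taylor expansion (Lemma 4.2). From this we deduce the simulation of a root step (Lemma 4.3) and the coinduction principle (Lemma 4.4). The theorem follows at once.

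**Definition 4.1 (witness).** A *witness* for a pair of terms $(M,N)$ is a map $F$ from $\mathcal T(M)$ to finite sums such that

$$s\to_r^*F(s)\ \text{ for all }s\in\mathcal T(M),\qquad\text{and}\qquad F(\mathcal T(M))=\mathcal T(N).\tag{3}$$

We write $M\rightsquigarrow N$ if such a map exists.

Taking $I=\mathcal T(M)$ in Definition 3.4, we see that $M\rightsquigarrow N$ implies $\mathcal T(M)\ \widetilde{\to_r^*}\ \mathcal T(N)$. Moreover $\rightsquigarrow$ is a preorder, since the identity is a witness and witnesses compose by Lemma 3.2(1).

### 4.1. Recognising a Taylor expansion

**Lemma 4.2 (unique solution).** Let $(N_i)_{i\in I}$ be terms and $(\mathcal X_i)_{i\in I}$ be sets of resource terms. Suppose that each $i\in I$ satisfies one of the following:

- (a) $\mathcal X_i=\mathcal T(N_i)$;
- (b) $N_i=\lambda x.N_j$ and $\mathcal X_i=\lambda x.\mathcal X_j$, for some $x$ and some $j\in I$;
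- (c) $N_i=(N_j)N_k$ and $\mathcal X_i=\langle\mathcal X_j\rangle\mathcal X_k^!$, for some $j,k\in I$.

Then $\mathcal X_i=\mathcal T(N_i)$ for all $i\in I$.

*Proof.* We show that $t\in\mathcal X_i$ iff $t\in\mathcal T(N_i)$, by induction on $|t|$, for all $i$ at once. Case (a) is immediate. In case (c), $t\in\mathcal X_i$ means that $t=\langle p\rangle[q_1,\dots,q_n]$ with $p\in\mathcal X_j$ and all $q_l\in\mathcal X_k$. By (1), $t\in\mathcal T(N_i)$ means the same with $\mathcal T(N_j)$ and $\mathcal T(N_k)$ in place of $\mathcal X_j$ and $\mathcal X_k$. Since $p$ and the $q_l$ are smaller than $t$, the two conditions are equivalent. Case (b) is the same argument with $t=\lambda x.p$. ∎

### 4.2. Root steps

**Lemma 4.3 (simulation of $\beta_0$).** For all terms $P$ and $Q$,

$$\mathcal T(P[Q/x])=\sum_{p\in\mathcal T(P)}\ \sum_{\bar q\in\mathcal T(Q)^!}p\langle\bar q/x\rangle.\tag{4}$$

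Consequently $(\lambda x.P)Q\rightsquigarrow P[Q/x]$.

*Proof.* Fix $Q$ and $x$, and put $\theta(p)=\sum_{\bar q\in\mathcal T(Q)^!}p\langle\bar q/x\rangle$. This is the set of terms obtained from $p$ by replacing each free occurrence of $x$ with an element of $\mathcal T(Q)$, the choices being independent. Therefore

$$\theta(x)=\mathcal T(Q),\qquad\theta(y)=y,\qquad\theta(\lambda y.p)=\lambda y.\theta(p),$$

$$\theta(\langle p\rangle[p_1,\dots,p_n])=\langle\theta(p)\rangle[\theta(p_1),\dots,\theta(p_n)],$$

where $y\neq x$ and, in the abstraction case, $y$ is chosen not free in $Q$.

Consider the families $N_P=P[Q/x]$ and $\mathcal X_P=\theta(\mathcal T(P))$, indexed by all terms $P$. They satisfy condition (a) of Lemma 4.2 when $P$ is a variable, and (b) when $P$ is an abstraction. By (2), they satisfy (c) when $P$ is an application. This proves (4), which says that $\langle\lambda x.p\rangle\bar q\mapsto p\langle\bar q/x\rangle$ is a witness for $((\lambda x.P)Q,\ P[Q/x])$. ∎

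### 4.3. A coinduction principle

**Lemma 4.4 (coinduction).** Let $R$ be a relation on terms. If $R\subseteq{\rightsquigarrow}\,;\widehat R$, then $R\subseteq{\rightsquigarrow}$.

*Proof.* Write $R=\{(M_i,N_i)\mid i\in I\}$. For each $i$, choose a term $L_i$ with $M_i\rightsquigarrow L_i\mathrel{\widehat R}N_i$, and a witness $A_i$ for $(M_i,L_i)$. By the definition of $\widehat R$, we can fix $x$, $j$ and $k$, as needed and depending on $i$, so that one line of the following table applies.

| $L_i$ | $N_i$ | Map $G_i$ on $\mathcal T(L_i)$ |
|---|---|---|
| $x$ | $x$ | $G_i(x)=x$ |
| $\lambda x.M_j$ | $\lambda x.N_j$ | $G_i(\lambda x.p)=\lambda x.F_j(p)$ |
| $(M_j)M_k$ | $(N_j)N_k$ | $G_i(\langle p\rangle[q_1,\dots,q_n])=\langle F_j(p)\rangle[F_k(q_1),\dots,F_k(q_n)]$ |

Define maps $G_i$ on $\mathcal T(L_i)$ by the last column, and maps $F_i$ on $\mathcal T(M_i)$ by

$$F_i(s)=G_i(A_i(s)).$$

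This is a recursion on size, for all $i$ at once. Indeed, $G_i(u)$ uses $F_j$ and $F_k$ on finitely many terms of size $<|u|$. In turn, $F_i(s)$ uses $G_i$ on finitely many terms of size $\leq|s|$, by Lemma 3.2(3). In particular all values are finite sums. We check that $F_i$ satisfies both conditions of (3).

The first follows by the same induction on size. We have $u\to_r^*G_i(u)$ by the induction hypothesis and Lemma 3.2(2). Then $s\to_r^*A_i(s)\to_r^*F_i(s)$ by Lemma 3.2(1).

For the second, put $\mathcal X_i=F_i(\mathcal T(M_i))$. Since $A_i$ is a witness,

$$\mathcal X_i=G_i\big(A_i(\mathcal T(M_i))\big)=G_i(\mathcal T(L_i)).$$

By (1) and (2), this set is $x$, $\lambda x.\mathcal X_j$ or $\langle\mathcal X_j\rangle\mathcal X_k^!$, according to the line of the table. Lemma 4.2 gives $\mathcal X_i=\mathcal T(N_i)$. ∎

**Theorem 4.5 (simulation).** Let $M,N\in\Lambda_\infty^{001}$. If $M\to_\beta^\infty N$, then $\mathcal T(M)\ \widetilde{\to_r^*}\ \mathcal T(N)$.

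*Proof.* Lemma 4.3 and reflexivity give $\beta_0^?\subseteq{\rightsquigarrow}$. By Lemma 2.4(1), the coinduction principle applies to $R={\to_\beta^?}$, so ${\to_\beta^?}\subseteq{\rightsquigarrow}$. Transitivity gives ${\to_\beta^*}\subseteq{\rightsquigarrow}$. By Lemma 2.4(2), the principle now applies to $R={\to_\beta^\infty}$, so ${\to_\beta^\infty}\subseteq{\rightsquigarrow}$. ∎

**Remark 4.6.** The convergence of the reduction enters through the order of the composition in Lemma 4.4: the constructor comes last, so it belongs to the final term. With $\widehat R\,;{\rightsquigarrow}$ the lemma would be false. Let $J$ be the infinite term $J=(\lambda y.y)J$, and let $R$ be the identity relation together with the pair $(J,x)$. Then $J\mathrel{\widehat R}(\lambda y.y)x\rightsquigarrow x$, so $R\subseteq\widehat R\,;{\rightsquigarrow}$. Yet the approximants of $J$ are closed, and none of them can produce $x$.

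**Remark 4.7.** We never used the condition on infinite branches, either for terms or for derivations. The theorem therefore holds, with the same proof, for arbitrary infinite terms and the fully coinductive reading of Definition 2.2. In that setting $\mathcal T(M)$ may be empty, so the statement carries less information.

## 5. An application to Böhm trees

The principle also gives the Commutation theorem [ER06, CV23] without passing through an infinitary reduction. The argument follows hereditary head reduction, as does that of Olimpieri and Vaux Auclair for finite terms [OV22].

Add a constant $\bot$ to the terms, set $\mathcal T(\bot)=0$, and add the pair $(\bot,\bot)$ to $\widehat R$. Section 4 remains valid: in Lemmas 4.3 and 4.4, the new case falls under condition (a) of Lemma 4.2.

Let $M\in\Lambda_\infty^{001}$. If the head reduction of $M$ ends in $\lambda x_1\dots\lambda x_m.(\dots(y)M_1\dots)M_n$, its Böhm tree $\mathrm{BT}(M)$ is obtained, coinductively, by replacing each $M_i$ with $\mathrm{BT}(M_i)$. If head reduction does not terminate, $\mathrm{BT}(M)=\bot$. In this section only, we use the standard fact that each resource term $s$ reduces to a unique finite sum $\mathrm{nf}(s)$ of terms without redexes [ER08, Vau19].

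**Corollary 5.1 (commutation).** For all $M\in\Lambda_\infty^{001}$, we have $\sum_{s\in\mathcal T(M)}\mathrm{nf}(s)=\mathcal T(\mathrm{BT}(M))$.

*Proof.* We apply Lemma 4.4 to $R=\{(M,\mathrm{BT}(M))\mid M\in\Lambda_\infty^{001}\}$.

Suppose the head reduction of $M$ ends in $H$. Then $M\rightsquigarrow H$. The term $H$ is a variable, or $\lambda x.H'$, or $(H')M_n$, with $H'$ in head normal form. In each case $H\mathrel{\widehat R}\mathrm{BT}(M)$.

For terms $M$ whose head reduction does not terminate, we show that every $s\in\mathcal T(M)$ reduces to $0$, by induction on $|s|$. Let $M'$ be the head reduct of $M$. The term $s$ has a redex at the position of the head redex of $M$. By (4) and Lemma 3.2(3), contracting it gives a finite sum of smaller elements of $\mathcal T(M')$. Each of these reduces to $0$, and so does their sum. Thus $M\rightsquigarrow\bot\mathrel{\widehat R}\bot=\mathrm{BT}(M)$.

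Hence every pair $(M,\mathrm{BT}(M))$ has a witness $F$. Since $\mathrm{BT}(M)$ contains no redex, neither do its approximants, and so $F(s)=\mathrm{nf}(s)$. ∎

## 6. Conclusion

**Summary.** The simulation theorem follows from the simulation of a root step and one closure property of $\rightsquigarrow$. That property has two short halves. The size of a source approximant bounds the recursion that reduces it. The size of a target approximant bounds the induction that recognises it. The two sizes never have to be compared, which is why no diagonal argument is needed.

**Further work.** We have treated sets of approximants, as in [CV23]. Identities (2) and (4) have counterparts with coefficients, which suggests that the quantitative simulation of [Cer24, CV25] can be proved along the same lines. One would also have to control the summability of witnesses, which we have not done here.
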